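\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Om}{\Omega}
\newcommand{\BOm}{\overline{\Omega}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Critical points of Green's functions]{Critical points of Green's functions\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Enciso and Peralta-Salas that a Li--Tam Green's function on an open surface $M$ of finite type has at most $b_1(M)$ critical points. The maximum principle provides a loop through each critical point, and an intersection number shows that these loops are independent in homology. The bound thus requires no uniformization, gradient dynamics, index theory or study of the ends. We also correct the original statement of the equality case, and we give a short proof of the companion theorem on analytic metrics in $\RR^n$, $n\geq3$.
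\end{abstract}
\maketitle

\section{Introduction}

Consider a complete open Riemannian $n$-manifold $(M,g)$ and a point $y\in M$. A Green's function with pole $y$ is a solution of
\begin{equation}\label{Gr}
\Delta_gG=-\delta_y\,.
\end{equation}
Li and Tam~\cite{LT87} showed that a solution can always be obtained as a renormalized limit of Dirichlet Green's functions. These \emph{Li--Tam Green's functions}, defined in Section~\ref{S:prelim}, include the minimal positive Green's function when there is one.

For the Green's function of a smoothly bounded plane domain, the count of critical points is classical~\cite{Wa50}. On an open surface the critical points could in principle accumulate at infinity. Enciso and Peralta-Salas~\cite{EP10,EP12} proved that their number is nevertheless bounded by the topology, and that no such bound exists when $n\geq3$. Our aim is to give simpler proofs of both results.

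The first theorem concerns surfaces. If $z$ is a critical point of $G$, let $m(z)\geq2$ be the order of vanishing of $G-G(z)$ at $z$. We set $G(y):=+\infty$ and call $G$ \emph{proper} if $\{G\geq c\}$ is compact for every $c>\inf G$.

\begin{theorem}\label{T:surfaces}
Every Li--Tam Green's function $G$ on a smooth open Riemannian surface $(M,g)$ of finite type satisfies
\begin{equation}\label{bound}
\sum_{z\in\Cr(G)}\big(m(z)-1\big)\leq b_1(M)\,.
\end{equation}
In particular, $G$ has at most $b_1(M)$ critical points, and if it has exactly $b_1(M)$ then it is Morse. If $G$ is proper, then \eqref{bound} is an equality, so $G$ has exactly $b_1(M)$ critical points if and only if it is Morse.
\end{theorem}

In \cite[Theorem 1.1]{EP10} the last equivalence is asserted without properness. In that generality the ``if'' part is false (Example~\ref{E:puncture}), and the later paper~\cite{EP13} states only the ``only if'' part. Properness is in fact necessary for equality (Remark~\ref{R:sharp}), so Theorem~\ref{T:surfaces} contains every true case of the original statement.

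The earlier proofs first control $G$ at the ends of $M$ and then count. In~\cite{EP10} the gradient flow is extended to a compactification, the critical set is shown to be finite through an analysis of chains of saddle connections, and Hopf's index theorem is applied. The proofs in the published version~\cite{EP12} and in~\cite{EP13}, both surveyed in~\cite{Ma16}, rest on the uniformization of $M$ as a closed surface with finitely many points and disks removed, and on the behavior of $G$ at each kind of end.

The proof of \eqref{bound} given here does not examine the ends. The superlevel sets of $G$ are connected, so two ascending directions at a saddle can be joined to form a loop above the critical level. The descending directions can be continued below that level until they leave any given compact set. The resulting path crosses the loop once and misses the loops of all higher saddles. Hence the loops are independent in homology, which gives finiteness and the bound at once.

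The ingredients are old. Applying the maximum principle to the sectors at a saddle goes back to Rad\'o; see \cite{HMW,Ma16} for modern accounts. Pairing ascending with descending cycles is a familiar device of Morse theory, and Lemma~\ref{L:levels} uses standard comparison arguments of potential theory. The contribution of this note is the observation that they suffice.

The second theorem is \cite[Theorem 1.2]{EP10}.

\begin{theorem}\label{T:Rn}
Let $n\geq3$ and $N\geq1$, and let $\Sigma\subset\RR^n$ be a smooth, compact, connected hypersurface without boundary. Each of the following properties holds for the minimal Green's function $G$ of some complete real analytic metric on $\RR^n$:
\begin{enumerate}
\item $G$ has at least $N$ nondegenerate critical points.
\item Some level set of $G$ is diffeomorphic to $\Sigma$.
\item $\Cr(G)$ contains an $(n-3)$-sphere, so its codimension is at most $3$.
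\end{enumerate}
\end{theorem}

The connectedness of $\Sigma$ is implicit in~\cite{EP10}. It is also necessary, because every bounded component of the complement of a level set must contain the pole.

For Theorem~\ref{T:Rn} we keep the strategy of~\cite{EP10}: a conformal factor that is large outside a domain forces $G$ to resemble the Dirichlet Green's function of the domain, and one concludes by stability, Morse theory and symmetry. What changes is the execution. One energy estimate replaces the curvature bounds and the variational analysis on annuli, and one application of Sard's theorem replaces the general genericity theorem. Limits of infinite conductivity are also used to produce critical points in~\cite{ABD}.

Section~\ref{S:prelim} contains the two facts about $G$ that we need on surfaces. Theorem~\ref{T:surfaces} is proved in Section~\ref{S:surfaces}. Section~\ref{S:Rn}, which is independent of the previous two, proves Theorem~\ref{T:Rn}.

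As for notation, $\Cr(G)$ is the set of critical points of $G$ in $M\setminus\{y\}$, and $b_1(M)$ is the rank of $H_1(M;\ZZ)$. Finite type means that the fundamental group is finitely generated. The Euclidean metric is $g_0$, and operators without a subscript refer to it. As in~\cite{EP10}, $M$ is smooth, connected, oriented and without boundary.

\section{Preliminaries on level sets and critical points}\label{S:prelim}

In this section and the next, $M$ is an open surface. Let $\Om_1\subset\Om_2\subset\cdots$ be an exhaustion of $M$ by relatively compact domains containing $y$, with Dirichlet Green's functions $G_j$:
\[
\Delta_gG_j=-\delta_y\quad\text{in }\Om_j\,,\qquad G_j=0\quad\text{on }\pd\Om_j\,.
\]
By the maximum principle, $0<G_j\leq G_{j+1}$ in $\Om_j$. A solution $G$ of \eqref{Gr} is a \emph{Li--Tam Green's function} if, for some such exhaustion and some constants $a_j$,
\[
G_j-a_j\longrightarrow G\qquad\text{locally uniformly in }M\setminus\{y\}\,.
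\]
We work directly from this definition. Note that $G:M\to(-\infty,+\infty]$ is continuous.

\begin{lemma}\label{L:levels}
For every $c\in\RR$:
\begin{enumerate}
\item No component of $\{G<c\}$ is relatively compact.
\item The set $\{G>c\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
In a relatively compact component of $\{G<c\}$, the function $G$ would be harmonic with boundary values $c$, hence equal to $c$. This proves (i).

For (ii), suppose that $\{G>c\}$ has a component $U$ that does not contain $y$. Since $G=c$ on $\pd U$, the function
\[
v:=G-c\quad\text{in }U\,,\qquad v:=0\quad\text{in }M\setminus U
\]
is continuous, nonnegative and subharmonic on $M$. We reach a contradiction by showing that $v=0$. As $G_j$ increases and $G_j-a_j$ converges, $a_j$ has a limit $a\in\RR\cup\{+\infty\}$.

Suppose that $a<\infty$. Then $G_j$ increases to $G+a$, which is therefore positive. Evaluating at a point of $\pd U$ gives $c+a>0$, so $v\leq G+a$ on $M$. The function $G+a-G_j$ is harmonic in all of $\Om_j$, because the poles cancel, and it is at least $v$ on $\pd\Om_j$. Hence
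\[
v\leq G+a-G_j\qquad\text{in }\Om_j\,,
\]
and letting $j\to\infty$ gives $v=0$.

Suppose that $a=\infty$. Take a closed disk $B\subset\Om_1$ around $y$ on which $G>c$, so that $v=0$ on $B$. Put $\mu_j:=\max_{\pd B}G_j$ and $\mu:=\max_{\pd B}G$. Then $\mu_j-a_j\to\mu$, so $\mu_j\to\infty$. The maximum principle gives $G_j\leq\mu_j$ in $\Om_j\setminus B$. Thus $G\leq\mu$ outside $B$, and $v\leq\mu-c$ on $M$. It follows that
\[
v\leq(\mu-c)\,\frac{\mu_j-G_j}{\mu_j}
\]
on $\pd B$ and on $\pd\Om_j$, and therefore in $\Om_j\setminus B$. At each point the numerator tends to the finite limit $\mu-G$, so again $v=0$.
\end{proof}

The second fact is the usual normal form of a harmonic function of two variables.

\begin{lemma}\label{L:normal}
Around each $z\in\Cr(G)$ there is a conformal coordinate $\zeta$, centered at $z$, in which
\begin{equation}\label{normal}
G=G(z)+\Real\zeta^{m(z)}\,.
\end{equation}
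In particular, $z$ is nondegenerate if and only if $m(z)=2$.
\end{lemma}

\begin{proof}
In a local isothermal coordinate, $G-G(z)$ is the real part of a holomorphic function $f$ with $f(z)=0$. This zero has finite order $m(z)$, since $G$ is harmonic and nonconstant on the connected surface $M\setminus\{y\}$. Take for $\zeta$ an $m(z)$-th root of $f$.
\end{proof}

\section{Surfaces of finite type}\label{S:surfaces}

Let $z\in\Cr(G)$ and $m:=m(z)$. By \eqref{normal}, in a punctured neighborhood of $z$ we have $G>G(z)$ on the \emph{ascending rays} $\arg\zeta=2k\pi/m$ and $G<G(z)$ on the \emph{descending rays} $\arg\zeta=(2k+1)\pi/m$.

For $0\leq k\leq m-1$, Lemma~\ref{L:levels}(ii) provides a path $\gamma_{z,k}$ from $z$ to $y$ which starts along the $k$-th ascending ray and, after its initial point, stays in $\{G>G(z)\}$. These paths need not be simple or disjoint. They define $m-1$ loops
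\[
\alpha_{z,k}:=\gamma_{z,k}-\gamma_{z,0}\,,\qquad 1\leq k\leq m-1\,.
\]

We use one standard fact from topology. If $\beta$ is a path in $M$ with endpoints $p,q$, the intersection number $\alpha\mapsto\alpha\cdot\beta$ is a homomorphism $H_1(M\setminus\{p,q\};\ZZ)\to\ZZ$. In particular, $\alpha\cdot\beta=0$ if $\alpha$ bounds a $2$-chain that avoids $p$ and $q$.

\begin{proposition}\label{P:indep}
The classes of the loops $\alpha_{z,k}$, with $z\in\Cr(G)$ and $1\leq k\leq m(z)-1$, are linearly independent in $H_1(M;\ZZ)$.
\end{proposition}

\begin{proof}
Suppose that a nontrivial finite combination $\alpha=\sum n_{z,k}\,\alpha_{z,k}$ bounds a $2$-chain, and let $K$ be the compact support of this chain. Among the pairs $(z,k)$ with $n_{z,k}\neq0$, fix one for which $c:=G(z)$ is least.

Take a short path through $z$ formed by the two descending rays next to the $k$-th ascending ray, namely $\arg\zeta=(2k\pm1)\pi/m(z)$. By Lemma~\ref{L:levels}(i), we can prolong it at both ends, within $\{G<c\}$, to a path $\beta$ whose endpoints lie outside $K$. Then $\alpha\cdot\beta=0$.

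Let us compute this number directly. The path $\beta$ lies in $\{G<c\}\cup\{z\}$. By the choice of $c$, each loop $\alpha_{z',l}$ that occurs in $\alpha$ lies in $\{G>c\}\cup\{z'\}$, and $G(z')\geq c$. Hence this loop misses $\beta$ if $z'\neq z$, and meets it only at $z$ if $z'=z$.

Now $\beta$ cuts a small disk around $z$ into two sectors. One contains the $k$-th ascending ray. The other contains all the remaining ascending rays, including the $0$-th. So $\alpha_{z,k}$ crosses $\beta$ exactly once, while for $l\neq k$ the loop $\alpha_{z,l}$ stays on one side of $\beta$ and can be pushed off it. Therefore $\alpha\cdot\beta=\pm n_{z,k}\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
Proposition~\ref{P:indep} gives \eqref{bound}. Every term in the sum is at least $1$, so there are at most $b_1(M)$ critical points. If there are exactly $b_1(M)$, then every $m(z)$ equals $2$ and $G$ is Morse.

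It remains to prove equality in \eqref{bound} when $G$ is proper, and this is the classical index count. There are finitely many critical values, all larger than $\inf G$ by \eqref{normal}. Choose $c>\inf G$ below all of them. Then $M_c:=\{G\geq c\}$ is a compact surface with boundary. The map $G:\{G\leq c\}\to(\inf G,c]$ is a proper submersion, so $M$ deformation retracts onto $M_c$ and $\chi(M_c)=1-b_1(M)$.

The field $-\nabla_gG$ points outwards along $\pd M_c$. It has index $1-m(z)$ at a critical point $z$, by \eqref{normal}. It has index $1$ at $y$, where $G$ is $-\frac1{2\pi}\log|\zeta|$ plus a harmonic function in a conformal coordinate $\zeta$. The Poincar\'e--Hopf theorem gives
\[
1-b_1(M)=1+\sum_{z\in\Cr(G)}\big(1-m(z)\big)\,.\qedhere
\]
\end{proof}

\begin{example}\label{E:puncture}
A Morse Li--Tam Green's function need not attain the bound. Let $A\subset\CC$ be a disk or a round annulus, with Dirichlet Green's function $G_A$. Remove a noncritical point $p\neq y$, and give $M:=A\setminus\{p\}$ its complete conformal hyperbolic metric.

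Since \eqref{Gr} is conformally invariant, the Green's functions of an exhaustion of $M$ increase to a Li--Tam Green's function $G$ with $0<G\leq G_A$. The difference $G_A-G$ is bounded and harmonic on $M$, so it extends harmonically across $p$. It tends to $0$ at $\pd A$, and hence $G=G_A$.

For the disk, $G$ has no critical points, while $b_1(M)=1$. For the annulus, the proper case of Theorem~\ref{T:surfaces}, applied to $A$, shows that $G$ has a single critical point, which is nondegenerate, while $b_1(M)=2$. The step of~\cite{EP10} that fails here is Lemma~3.3, according to which every end is a local minimum of $G$.
\end{example}

\begin{remark}\label{R:sharp}
Although Theorem~\ref{T:surfaces} does not need it, we note that \eqref{bound} is strict whenever $G$ is not proper. It is shown in \cite[Section 2]{EP13}, by uniformization, that at each end either $G$ tends to $\inf G$, or the end is conformally a puncture across which $G$ extends harmonically. If $G$ is not proper, there is an end of the second kind, and filling it in gives a surface $M'$. This surface is open, because \eqref{Gr} has no solution on a closed surface, so $b_1(M')=b_1(M)-1$. Lemma~\ref{L:levels} remains true on $M'$: part (i) by the same proof, and part (ii) because $M$ is dense in $M'$. Proposition~\ref{P:indep} then bounds the sum in \eqref{bound} by $b_1(M)-1$. Compare the refined bound in \cite[Theorem 5.1]{EP13}.
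\end{remark}

\section{Prescribing critical points and level sets in higher dimensions}\label{S:Rn}

From now on $n\geq3$ and the pole is $y=0\in\RR^n$. Call a domain $\Om\ni0$ \emph{admissible} if it is bounded and smooth and $\RR^n\setminus\BOm$ is connected. Let $G_\Om$ be its Euclidean Dirichlet Green's function. The following is a version of \cite[Theorem 5.1]{EP10}. The Sobolev and Harnack inequalities, interior estimates and Hopf lemma used in this section can be found in~\cite{GT}.

\begin{proposition}\label{P:approx}
If $\Om$ is admissible, there are complete analytic metrics $g_j$ on $\RR^n$ whose minimal Green's functions $G_j$ exist and converge to $G_\Om$ in $C^\infty_{\rm loc}(\Om\setminus\{0\})$. If $\Om$ is invariant under a closed subgroup $H\subset{\rm O}(n)$, the $G_j$ can be taken $H$-invariant.
\end{proposition}

\begin{proof}
Take a smooth function $\rho\geq0$ on $\RR^n$ whose zero set is $\BOm$. By the Weierstrass theorem, there are polynomials $p_j$ with $|D^k(p_j-j\rho)|<1/j$ on $\{|x|\leq j\}$ for $0\leq k\leq j$. Averaging over $H$, we may assume that $\rho$ and $p_j$ are $H$-invariant. Set
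\[
\sigma_j:=1+p_j^2\,,\qquad g_j:=\sigma_j^{2/(n-2)}g_0\,.
\]
Then $\sigma_j\to1$ in $C^\infty(\BOm)$, and $\sigma_j\to\infty$ locally uniformly outside $\BOm$. The metric $g_j$ is analytic and $H$-invariant, and it is complete because $g_j\geq g_0$. For this metric, \eqref{Gr} becomes $L_jG=\delta_0$ with respect to Lebesgue measure, where $L_j:=-\Div(\sigma_j\nabla\,\cdot\,)$.

Let $\cG_{j,R}$ be the symmetric Dirichlet Green's kernel of $L_j$ in a large ball $\{|x|<R\}$, extended by zero. As $R\to\infty$ it increases to a limit $\cG_j$. By Harnack's inequality, $\cG_j$ is either identically $+\infty$ or the minimal Green's kernel of $g_j$.

Fix a nonzero $f\in C_c^\infty(\Om)$ with $f\geq0$, and let $q:=2n/(n-2)$. The function $w:=\int\cG_{j,R}(\cdot,x)f(x)\,dx$ solves $L_jw=f$ in the ball with zero boundary values. The H\"older and Sobolev inequalities give
\[
\int\sigma_j|\nabla w|^2=\int fw\leq C\|w\|_{L^q}\leq C'\|\nabla w\|_{L^2}\,.
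\]
Since $\sigma_j\geq1$, it follows that
\begin{equation}\label{energy}
\|w\|_{L^q}^2+\int\sigma_j|\nabla w|^2\leq C''\,,
\end{equation}
where $C''$ depends only on $f$ and $n$. Let $R\to\infty$. By monotone convergence and weak lower semicontinuity, $u_j:=\int\cG_j(\cdot,x)f(x)\,dx$ also satisfies \eqref{energy}, and $L_ju_j=f$. In particular, the minimal Green's function $G_j:=\cG_j(\cdot,0)$ exists. It is $H$-invariant by construction.

By \eqref{energy}, the sequence $u_j$ is bounded in $L^q(\RR^n)$ and $\nabla u_j$ is bounded in $L^2(\RR^n)$. Let $u$ be any weak subsequential limit. As $\sigma_j\to\infty$ outside $\BOm$, estimate \eqref{energy} forces $\nabla u=0$ there. The exterior is connected and $u\in L^q$, so $u=0$ outside $\BOm$, and thus $u|_\Om\in H^1_0(\Om)$. As $\sigma_j\to1$ uniformly in $\Om$, we also have $-\Delta u=f$ in $\Om$. This determines $u$, so the whole sequence converges.

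Interior estimates for $L_j$ in $\Om$ are uniform in $j$, so $u_j(0)\to u(0)$. By the symmetry of the Green's kernels, this says that
\[
\int G_jf\longrightarrow\int G_\Om f\qquad\text{for every nonnegative }f\in C_c^\infty(\Om)\,.
\]
The $G_j$ are positive solutions of $L_jG_j=0$ in $\Om\setminus\{0\}$, and we have just seen that they are locally bounded in $L^1$. By Harnack's inequality and interior estimates they form a precompact sequence in $C^\infty_{\rm loc}(\Om\setminus\{0\})$, whose only possible limit is $G_\Om$.
\end{proof}

Two elementary observations will be used. First, if $\Om$ is admissible, then $\nabla G_\Om\neq0$ on $\pd\Om$ by Hopf's lemma. For small $c>0$ we can therefore identify $\{x\in\BOm:G_\Om(x)\leq3c\}$ with $\pd\Om\times[0,3c]$, in such a way that $G_\Om$ is the second coordinate $t$. If a smooth function $F$ is close enough to $G_\Om$ in $C^1$ on the collar $T:=\pd\Om\times[c,3c]$, then $|F-t|<c$ and $\pd_tF>0$ on $T$. Consequently,
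\begin{equation}\label{graph}
T\cap\{F=2c\}\ \text{ is the graph of a smooth function on }\pd\Om\,.
\end{equation}

Second, let $D\ni0$ be a bounded smooth domain in $\RR^{n-1}$. Write $D=\{P<0\}$, where $P$ is smooth and has $0$ as a regular value, and put
\[
\Om(D):=\big\{(x',x_n)\in\RR^n:P(x')+x_n^2<0\big\}\,.
\]
This is a bounded smooth domain that deformation retracts onto $D$. It is admissible, because any exterior point can be moved to infinity, within the exterior, by increasing $|x_n|$.

\begin{proof}[Proof of Theorem~\ref{T:Rn}]
In each case we choose an admissible domain $\Om$ and take the metric $g_j$ of Proposition~\ref{P:approx} with $j$ large.

\smallskip\noindent\emph{Part (i).}
Let $D\ni0$ be a smooth regular neighborhood of a bouquet of $N$ circles in $\RR^{n-1}$, and let $\Om_0:=\Om(D)$, so that $b_1(\Om_0)=N$. By Sard's theorem, $\nabla G_{\Om_0}$ has regular values $\lambda\in\RR^n$ arbitrarily close to $0$. For such $\lambda$, the function
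\[
F(x):=G_{\Om_0}(x)-\lambda\cdot x
\]
is Morse in $\Om_0\setminus\{0\}$ and satisfies $\Delta F=-\delta_0$. If $\lambda$ is small, \eqref{graph} applies in the collar of $\Om_0$. The resulting graph bounds an admissible domain $\Om$ diffeomorphic to $\Om_0$, and $G_\Om=F-2c$.

For large $s$, the set $\{G_\Om\geq s\}$ is diffeomorphic to a closed ball. By Morse theory \cite[Section 3]{Mi}, $\BOm$ has the homotopy type of this ball with one cell attached for each critical point of $G_\Om$. Hence $G_\Om$ has at least $b_1(\Om)=N$ critical points. They are nondegenerate, so by $C^2$ convergence $G_j$ has a nondegenerate critical point near each of them.

\smallskip\noindent\emph{Part (ii).}
By the Jordan--Brouwer theorem, after a translation $\Sigma$ bounds an admissible domain $\Om$. By \eqref{graph}, $T\cap\{G_j=2c\}$ is diffeomorphic to $\Sigma$. We check that the level set has no other points.

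In the region $\{G_\Om>3c\}$ enclosed by the collar, the minimum principle gives $G_j\geq\min_{\{t=3c\}}G_j>2c$. In the exterior region $\RR^n\setminus\{G_\Om\geq c\}$, apply the maximum principle to $\cG_{j,R}(\cdot,0)$ and let $R\to\infty$. This gives $G_j\leq\max_{\{t=c\}}G_j<2c$.

\smallskip\noindent\emph{Part (iii).}
Let $S$ be the unit sphere of $\RR^{n-2}\times\{0\}\subset\RR^{n-1}$, and let
\[
D:=\big\{x'\in\RR^{n-1}:|x'|<3,\ \operatorname{dist}(x',S)>\tfrac12\big\}\,.
\]
This set is connected because $S$ has codimension $2$; for $n=3$ it is a disk with two holes. Averaging $P$, we may assume that $\Om:=\Om(D)$ is invariant under $H:={\rm O}(n-2)\times{\rm O}(1)\times{\rm O}(1)$, and we take $G_j$ to be $H$-invariant.

Let $e_1:=(1,0,\dots,0)$. The function $r\mapsto G_\Om(re_1)$ is positive on $(\frac32,3)$ and tends to $0$ at both endpoints. By locally uniform convergence, $r\mapsto G_j(re_1)$ has a local maximum at some $r_0\in(\frac32,3)$. Since $G_j$ is even in each of $x_2,\dots,x_n$, the point $r_0e_1$ is critical. Its $H$-orbit is an $(n-3)$-sphere contained in $\Cr(G_j)$.
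\end{proof}

\end{document}
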